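\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\uu}{\mathbf u}
\newcommand{\C}{\mathcal C_{\mathbf u}}
\newcommand{\Pal}{\mathcal P_{\mathbf u}}
\newcommand{\R}{r_{\mathbf u}}

\begin{document}
\title{A counting proof of Brlek-Reutenauer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brlek-Reutenauer equality $2D(\uu)=\sum_{n=0}^{+\infty}T_{\uu}(n)$ expresses the defect of an infinite word $\uu$ with language closed under reversal by means of its factor and palindromic complexity. Balkov\'a, Pelantov\'a, and Starosta proved it first for uniformly recurrent words and later in general. We give a short self-contained proof of the general statement. For each prefix of $\uu$ we take its shortest suffix that has not occurred earlier, either directly or reversed. The defect counts the prefixes for which this suffix is not a palindrome, and $\frac12T_{\uu}(n)$ counts those among them for which it has length $n+1$.
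\end{abstract}

\maketitle

\section{Introduction}

A word of length $m$ has at most $m+1$ distinct palindromic factors, as shown by Droubay, Justin, and Pirillo~\cite{DrJuPi}. The number of palindromes missing from this bound is the defect of the word, a notion extended to infinite words in~\cite{BHNR}. Another bound on palindromes is due to Bal\'a\v zi, Mas\'akov\'a, and Pelantov\'a~\cite{BaMaPe}. If the language of an infinite word $\uu$ is closed under reversal, then its factor complexity $\C$ and palindromic complexity $\Pal$ satisfy
\begin{equation}\label{T}
T_{\uu}(n):=\C(n+1)-\C(n)+2-\Pal(n+1)-\Pal(n)\geq 0
\end{equation}
for all $n$. Bucci, De Luca, Glen, and Zamboni~\cite{BuLuGlZa} found that, for such words, $T_{\uu}$ vanishes identically exactly when the defect $D(\uu)$ is zero. Brlek and Reutenauer~\cite{BrRe} then conjectured that every infinite word with language closed under reversal satisfies
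\begin{equation}\label{BR}
2D(\uu)=\sum_{n=0}^{+\infty}T_{\uu}(n)\,.
\end{equation}
They settled the periodic case and gave an analogue for finite words.

Balkov\'a, Pelantov\'a, and Starosta proved~\eqref{BR} for uniformly recurrent words in~\cite{BaPeSt1}, using long squares to reduce it to the periodic case. In~\cite{BaPeSt2} they proved the whole conjecture; this is the simplest earlier proof known to us. It has two parts. When both sides of~\eqref{BR} are finite, their equality is deduced from the analogue for finite words by means of two bijections. That the two sides are finite simultaneously is shown separately, with the help of reduced Rauzy graphs, return words, and the periodic case.

In this paper we prove~\eqref{BR} in full generality, and thus also the main theorem of~\cite{BaPeSt1}, by counting a single set in two ways. The proof uses only the definitions. It involves no graphs or return words, and it treats finite and infinite defect at once.

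Several ingredients have predecessors. Attaching a palindrome to the end of its first occurrence is the idea of~\cite{DrJuPi}. The closest earlier argument is Lemma~9 of~\cite{BaPeSt2}. For a word with finite defect and one large length, it matches pairs $\{w,\overline w\}$ with palindromes through the first occurrence of $w$ or $\overline w$. Unioccurrence up to symmetries also appears in~\cite{PeSt}. The number of factors up to reversal was studied in~\cite{ACLSS}, where the characterization from~\cite{BuLuGlZa} is restated in its terms. Finally, the shortest unrepeated suffix, with no regard to reversal, is a classical parameter of a finite word~\cite{deLuca}. Our contribution is to use the shortest suffix unrepeated \emph{up to reversal} in place of the customary longest palindromic suffix. Its length tells us to which term of the series each unit of defect belongs.

\section{Preliminaries}

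All words are over a finite alphabet, and $\mathbb N=\{0,1,2,\ldots\}$. We write $|w|$ for the length of a finite word $w$ and $\overline w$ for its \emph{reversal}, i.e., $w$ read backwards. If $w=\overline w$, then $w$ is a \emph{palindrome}; the empty word is one. The prefix of length $i$ of an infinite word $\uu$ is denoted by $u^{(i)}$, and the set of factors of $\uu$ of length $n$ by $\mathcal L_n(\uu)$. The language of $\uu$ is \emph{closed under reversal} if the reversal of each factor of $\uu$ is again a factor.

The \emph{factor}, \emph{palindromic}, and \emph{reflection complexity} of $\uu$ are, respectively,
\begin{align*}
\C(n)&=\#\mathcal L_n(\uu)\,,\\
\Pal(n)&=\#\{w\in\mathcal L_n(\uu)\mid w=\overline w\}\,,\\
\R(n)&=\#\bigl\{\{w,\overline w\}\mid w\in\mathcal L_n(\uu)\bigr\}\,.
\end{align*}
The \emph{defect} $D(w)$ of a finite word $w$ is $|w|$ minus the number of its distinct nonempty palindromic factors. The defect of an infinite word is
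$$D(\uu)=\sup_{m\in\mathbb N}D(u^{(m)})\in\mathbb N\cup\{+\infty\}\,.$$

\section{Defect and reflection complexity}

We begin with a formula that needs no assumption on the language.

\begin{thm}\label{general}
Let $\uu$ be any infinite word. Then
$$D(\uu)=\sum_{n=0}^{+\infty}\bigl(\R(n+1)-\R(n)+1-\Pal(n+1)\bigr)\,,$$
and all terms of the series are non-negative.
\end{thm}

We will assign a word $s_i$ to every index $i\geq1$. The first claim below counts the indices for which $s_i$ has a given length. The second one identifies the indices for which $s_i$ is a palindrome.

\begin{de}
Let $i\geq1$. A suffix $s$ of $u^{(i)}$ is \emph{new} if neither $s$ nor $\overline s$ is a factor of $u^{(i-1)}$. We denote by $s_i$ the shortest new suffix of $u^{(i)}$.
\end{de}

The whole word $u^{(i)}$ is new and the empty suffix is not, so $s_i$ exists and $1\leq|s_i|\leq i$. A suffix longer than a new suffix is new as well. Therefore $u^{(i)}$ has a new suffix of length $n$ if and only if $|s_i|\leq n\leq i$.

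\begin{claim}\label{lengths}
For every $n\in\mathbb N$, exactly $\R(n+1)-\R(n)+1$ indices $i$ satisfy $|s_i|=n+1$.
\end{claim}

\begin{proof}
Let $n\geq1$. For each $w\in\mathcal L_n(\uu)$, exactly one prefix of $\uu$ has $w$ or $\overline w$ as a new suffix, namely the shortest prefix containing $w$ or $\overline w$. A prefix has at most one suffix of length $n$, so $\R(n)$ is the number of indices $i\geq n$ with $|s_i|\leq n$. The remaining indices $i=1,\ldots,n-1$ all satisfy $|s_i|\leq i<n$. Hence
$$\#\{i\geq1\mid |s_i|\leq n\}=\R(n)+n-1\,.$$
This holds for $n=0$ too, both sides being zero. Subtracting the equality for $n$ from the one for $n+1$ gives the claim.
\end{proof}

\begin{claim}\label{palindromes}
A nonempty palindrome $p$ equals $s_i$ if and only if $u^{(i)}$ is the shortest prefix of $\uu$ containing $p$.
\end{claim}

\begin{proof}
If $p=s_i$, then $p$ occurs in $u^{(i)}$ and not in $u^{(i-1)}$. Conversely, let $p$ occur in $u^{(i)}$ and not in $u^{(i-1)}$. Then $p$ is a suffix of $u^{(i)}$, and it is new because $\overline p=p$. If $s$ is a shorter suffix of $u^{(i)}$, then $\overline s$ is a proper prefix of $p$ and thus occurs in $u^{(i-1)}$. So no shorter suffix is new, and $p=s_i$.
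\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We count the set
$$I=\{i\geq1\mid s_i\text{ is not a palindrome}\}\,.$$
By Claim~\ref{palindromes}, the map $i\mapsto s_i$ is a bijection from $\{1,\ldots,m\}\setminus I$ onto the set of nonempty palindromic factors of $u^{(m)}$. Thus $D(u^{(m)})=\#(I\cap\{1,\ldots,m\})$ for all $m$, and $D(\uu)=\#I$.

By the same claim, each of the $\Pal(n+1)$ palindromic factors of length $n+1$ equals $s_i$ for exactly one $i$. Removing these indices from those counted in Claim~\ref{lengths}, we obtain
\begin{equation}\label{term}
\#\{i\in I\mid |s_i|=n+1\}=\R(n+1)-\R(n)+1-\Pal(n+1)\,.
\end{equation}
The sets on the left are disjoint and their union over $n\in\mathbb N$ is $I$. Their cardinalities therefore add up to $\#I$, whether it is finite or not.
\end{proof}

\section{Brlek-Reutenauer conjecture holds in full generality}

\begin{thm}\label{main}
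Let $\uu$ be an infinite word with language closed under reversal. Then $T_{\uu}(n)\geq0$ for all $n\in\mathbb N$ and
$$2D(\uu)=\sum_{n=0}^{+\infty}T_{\uu}(n)\,.$$
\end{thm}

\begin{proof}
The non-palindromic factors of length $n$ split into pairs $\{w,\overline w\}$, so $2\R(n)=\C(n)+\Pal(n)$. Consequently,
\begin{multline*}
2\bigl(\R(n+1)-\R(n)+1-\Pal(n+1)\bigr)\\
=\C(n+1)-\C(n)+2-\Pal(n+1)-\Pal(n)=T_{\uu}(n)\,,
\end{multline*}
and Theorem~\ref{general} applies.
\end{proof}

In particular, we have recovered the inequality~\eqref{T} and the characterization of zero defect from~\cite{BuLuGlZa}. By~\eqref{term}, the proof also describes each term of the series separately.

\begin{coro}\label{refined}
Let $\uu$ be an infinite word with language closed under reversal and let $n\in\mathbb N$. Then $\frac12T_{\uu}(n)$ is the number of prefixes of $\uu$ whose shortest new suffix is a non-palindromic word of length $n+1$.
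\end{coro}

\begin{ex}
For the Thue-Morse word $\uu=0110100110010110\ldots$, the words $s_1,\ldots,s_{11}$ are
$$0,\ \ 1,\ \ 11,\ \ 0110,\ \ 101,\ \ 010,\ \ 00,\ \ 1001,\ \ 0011,\ \ 00110,\ \ 001100\,.$$
Only $s_9$ and $s_{10}$ are not palindromes, so $D(u^{(11)})=2$. Their lengths are $4$ and $5$, and they account for the values $T_{\uu}(3)=10-6+2-2-2=2$ and $T_{\uu}(4)=12-10+2-0-2=2$.
\end{ex}

\section{Comments on an open problem}

The last section of~\cite{BaPeSt1} asks which infinite words satisfy~\eqref{BR} when closure under reversal is not assumed. We do not give such a classification, but our count shows exactly what the assumption contributes.

Let $A_{\uu}(n)$ be the number of factors of length $n$ whose reversal is not a factor of $\uu$. Then $2\R(n)=\C(n)+\Pal(n)+A_{\uu}(n)$ and $A_{\uu}(0)=0$. Summing~\eqref{term} over $n<N$, we get for every infinite word
$$\sum_{n=0}^{N-1}T_{\uu}(n)=2\,\#\{i\in I\mid |s_i|\leq N\}-A_{\uu}(N)\,.$$
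The first term on the right tends to $2D(\uu)$, so any failure of~\eqref{BR} is caused by the second one. For instance, the word $\uu=ab^\omega$ has zero defect and $A_{\uu}(N)=1$ for $N\geq2$. This explains the value $\sum_{n=0}^{+\infty}T_{\uu}(n)=-1$ noted in~\cite{BaPeSt1}.

\end{document}
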